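# The Ney–Spitzer theorem in cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the full Martin compactification of a lattice random walk with drift killed outside an arbitrary convex cone, or a not necessarily convex Lipschitz cone, in any dimension. Under the Ney–Spitzer moment condition it is the radial compactification, and every boundary point is minimal. More generally, this holds in every unbounded star-shaped uniform domain. We deduce it from a strong ratio limit theorem for the killed transition probabilities, which also shows that the walk conditioned to stay in a convex cone converges, whatever its drift. For centered walks in convex cones, we prove that the Denisov–Wachtel harmonic function is unique under the same moment condition under which it was constructed.

## 1. Introduction

### 1.1 Previous results

Ney and Spitzer [NS] proved that the Martin boundary of a random walk with drift on $\mathbb Z^d$ is the sphere of directions. For a walk killed outside a cone, one expects the closed set of directions of the cone. The following was known.

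- Ignatiouk-Robert [I1] treated the half-space, and Ignatiouk-Robert and Loree [IL] the quadrant. For orthants, [I2] reduces the problem to a uniqueness problem for centered walks, of the kind later solved in [DRTW]. These papers use translation invariance along the faces.
- Duraj [D1] constructed harmonic functions in convex cones and conjectured the answer for planar convex cones.
- For a general convex cone, Ignatiouk-Robert [I3] proved that the Martin kernel converges in those directions for which the tilted walk has infinite mean exit time. This covers all directions if the cone has a $C^1$ boundary. It does not cover, for example, a sufficiently sharp edge of a three-dimensional cone.
- For arbitrary open cones, [I4] gives Green function asymptotics in interior directions.

The remaining difficulty is thus the boundary directions of non-smooth or non-convex cones. Without them one cannot describe all positive harmonic functions.

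For walks with drift, Garbit and Raschel [GR] found the exponential rate of the survival probability in a convex cone. Finer results are known in particular regimes; see [D2], and [NW] for the quadrant with drift along an axis. The space-time Martin boundary in dimension one is described in [AD].

For centered walks, Denisov and Wachtel [DW1, DW2] constructed a positive harmonic function in convex cones. Its uniqueness was proved in [DRTW] under a stronger, dimension-dependent moment condition, and in [MS] for elliptic walks with bounded steps in Lipschitz domains.

### 1.2 Setting

Let $\mu$ be a probability measure whose support generates $\mathbb Z^d$ as a semigroup. Under $\mathbb P_x$, let $(S_n)$ be the $\mu$-walk started at $x$, with natural filtration $(\mathcal F_n)$. Put
$$\varphi(a)=\sum_z\mu(z)e^{a\cdot z},\qquad \Lambda=\log\varphi .$$

Let $\Omega\subset\mathbb R^d$ be open and unbounded, and let $\delta(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$. We assume that $\Omega$ is star-shaped and uniform:

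**(G1)** $\lambda\Omega\subset\Omega$ for $0<\lambda\le1$.

**(G2)** There is $A\ge1$ such that any $x,y\in\Omega$ are joined by a curve $\gamma:[0,L]\to\Omega$, parametrized by arclength, with $L\le A|x-y|$ and $\delta(\gamma(s))\ge\min(s,L-s)/A$.

Epigraphs of Lipschitz functions are uniform, and so are cones over connected Lipschitz domains of the sphere. The class therefore contains:

- every open convex cone;
- up to translation, every open convex set containing an open cone;
- every Lipschitz cone, such as the complement of an orthant.

The state space is any $E\subset\mathbb Z^d$ such that, for some $r_0\geq 0$,
$$\{x\in\mathbb Z^d:\delta(x)>r_0\}\subset E\subset\{x:\operatorname{dist}(x,\Omega)\le r_0\}.$$
Fix $o\in E$ and put
$$\tau=\inf\{n\ge0:S_n\notin E\},\qquad p_n(x,y)=\mathbb P_x(S_n=y,\ \tau>n),\qquad G=\sum_{n\ge0}p_n .$$
We assume uniform irreducibility:

**(C)** For every $R$ there are $N$ and $\theta>0$ such that $\sum_{n\le N}p_n(x,y)\ge\theta$ whenever $x,y\in E$ and $|x-y|\le R$.

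This follows from the communication condition of [I1, I3]. If $\Omega$ is a convex cone and $E=\overline\Omega\cap\mathbb Z^d$, it is equivalent to irreducibility of the killed walk. Indeed, choose $w\in E$ with $\delta(w)$ large and follow $x\to x+w\to y+w\to y$ along translates of finitely many fixed paths.

**Conditions (G1), (G2) and (C) are assumed throughout.** The asymptotic cone of $\Omega$ is
$$\Gamma=\{v: tv\in\overline\Omega\text{ for all }t\ge0\}.$$
It equals $\overline\Omega$ when $\Omega$ is a cone.

A function $h\ge0$ on $E$ is *$\lambda$-harmonic* if $\sum_yp_1(x,y)h(y)=\lambda h(x)$ for all $x\in E$, and *harmonic* if $\lambda=1$. It is *minimal* if every $\lambda$-harmonic function below it is a multiple of it.

### 1.3 Results

**Theorem 1 (Martin boundary).** Suppose that $\mu$ has non-zero mean and that $\varphi$ is finite in a neighbourhood of $D=\{\varphi\le1\}$. For every $q\in\Gamma\cap\mathbb S^{d-1}$ there is a positive minimal harmonic function $k_q$ such that, for all $x\in E$,
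$$\frac{G(x,y)}{G(o,y)}\to k_q(x)\qquad\text{as } y\in E,\ |y|\to\infty,\ y/|y|\to q .$$
The map $q\mapsto k_q$ is continuous and injective. Consequently:

1. the Martin compactification is homeomorphic to the closure of $\{y/(1+|y|):y\in E\}$;
2. the Martin boundary and the minimal Martin boundary both equal $\Gamma\cap\mathbb S^{d-1}$;
3. every non-negative harmonic function equals $\int k_q\,d\nu(q)$ for a unique finite measure $\nu$ on $\Gamma\cap\mathbb S^{d-1}$.

If instead $\mu$ is centered, $\varphi$ is finite near $0$ and $E\ne\mathbb Z^d$, then the Martin boundary is a single point.

Theorem 1 follows from a stronger statement about $p_n$. The map $\nabla\Lambda$ is a diffeomorphism from the interior of $\{\Lambda<\infty\}$ onto an open set $\mathcal V$. (If $\mu$ has finite support, $\mathcal V$ is the interior of the convex hull of the support.) Write $v\mapsto a_v$ for the inverse map, and put $\lambda_v=\varphi(a_v)$. Let $\mathbb P^v_x$ and $p_n^v$ refer to the tilted step law $\lambda_v^{-1}e^{a_v\cdot z}\mu(z)$, which has mean $v$. Then
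$$p_n^v(x,y)=\lambda_v^{-n}e^{a_v\cdot(y-x)}p_n(x,y).\tag{1.1}$$
We write $(n,y)\to v$ to mean $n\to\infty$, $y\in E$ and $y/n\to v$. We call $\mu$ *aperiodic* if $\gcd\{n\geq 1:\mu^{*n}(0)>0\}=1$.

**Theorem 2 (strong ratio limit theorem).** Let $\mu$ be aperiodic. For every $v\in\mathcal V\cap\Gamma$ there is a positive minimal $\lambda_v$-harmonic function $h_v$ such that, for all $x\in E$ and $k\in\mathbb Z$,
$$\lim_{(n,y)\to v}\frac{p_{n-k}(x,y)}{p_n(o,y)}=\lambda_v^{-k}h_v(x).\tag{1.2}$$
The map $v\mapsto h_v$ is continuous and injective, and
$$h_v(x)=e^{a_v\cdot(x-o)}\lim_{n\to\infty}\frac{\mathbb P^v_x(\tau>n)}{\mathbb P^v_o(\tau>n)}.\tag{1.3}$$

**Corollary 3 (conditioning with arbitrary drift).** Let $\mu$ be aperiodic, $\varphi$ finite everywhere, and $\Gamma$ convex. Let $a$ minimize $\varphi$ on the dual cone $\Gamma^*=\{b:b\cdot w\ge0\text{ for all }w\in\Gamma\}$, and put $v=\nabla\Lambda(a)$. Then $v\in\Gamma$ and
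$$\frac{\mathbb P_x(\tau>n-k)}{\mathbb P_o(\tau>n)}\to\varphi(a)^{-k}h_v(x).$$
In particular, $\mathbb P_x(\,\cdot\mid\tau>n)$ converges in finite-dimensional distributions to the Doob transform of the killed walk by $h_v$.

The last result needs no exponential moments. Let $\Omega\neq\mathbb R^d$ be an open convex cone, let $E=\Omega\cap\mathbb Z^d$, and let $\mu$ be centered. Consider Brownian motion with the covariance of $\mu$, killed outside $\Omega$, and let $\xi$ be the degree of homogeneity of its positive harmonic function. Assume
$$\sum_z|z|^\alpha\mu(z)<\infty,\quad\text{with }\alpha=\xi\text{ if }\xi>2,\text{ and with some }\alpha>2\text{ if }\xi\le2.\tag{1.4}$$
Denisov and Wachtel [DW2, Theorem 1 and Corollary 2] proved that there is then a harmonic function $V$, positive on $E$ by irreducibility, with
$$\mathbb P_x(\tau>n)\sim\text{const}\cdot V(x)\,n^{-\xi/2}.\tag{1.5}$$

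**Theorem 4 (centered walks).** Under (1.4), every non-negative harmonic function is a multiple of $V$.

For general convex cones, [DRTW] required more than $\xi+\xi'+d-2+(2-\xi)^+$ moments, where $\xi'\ge1$ is the largest exponent of a tangent cone.

### 1.4 Method

We do not need asymptotics of $p_n$ or $G$. The proof of Theorem 2 has three steps.

1. A bridge of length $n$ stays in $E$ with probability at least $n^{-C}$ (Section 3).
2. Hence every limit of bridges has an essentially polynomial density with respect to the tilted walk (Section 5).
3. A polynomial density allows only a bounded distortion at a typical dyadic time scale. At such a scale the path is far from the boundary and mixes, which forces uniqueness of the limit (Section 4).

The averaging over scales is in the spirit of the entropy method [KV, BDKY]. The term "central measure" is borrowed from Vershik and Kerov.

## 2. Preliminaries

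Until the proof of Theorem 1, $\mu$ is aperiodic. Positive constants $c,C$ may change from line to line.

**Lemma 5.**

(a) $\delta(\lambda x)\ge\lambda\delta(x)$ for $0<\lambda\le1$.

(b) For each $z\in\overline\Omega$ there is a 1-Lipschitz curve $\gamma:[0,\infty)\to\overline\Omega$ with $\gamma(0)=z$ and $\delta(\gamma(\sigma))\ge\sigma/A$.

(c) If $\delta(x),\delta(y)\ge r$, then $\delta\ge r/(2A)$ along the curve in (G2).

(d) There is $\kappa>0$ such that, for $1\le s\le r$, a ball of radius $r$ contains at most $C(s/r)^\kappa r^d$ points $x\in E$ with $\delta(x)\le s$.

(e) If $y_i\in E$, $t_i\to\infty$ and $y_i/t_i\to v$, then $v\in\Gamma$. Conversely, for $v\in\Gamma$ there are $y_n\in E$ with $|y_n-nv|\le C$.

*Proof.* Part (a) follows from (G1). For (b), apply (G2) to points $z_i\to z$ and $w_i\to\infty$, and use the Arzelà–Ascoli theorem. For (c), we have $\delta\ge r/2$ within arclength $r/2$ of an endpoint, and (G2) applies elsewhere.

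For (d), note that by (b) every ball of radius $\rho$ contains a ball of radius $\rho/(4A)$ missing $\partial\Omega$. So there is an integer $L$ such that, when any cube is divided into $L^d$ equal subcubes, one of them misses $\partial\Omega$. Start with a cube of side $Cr$ around the given ball and subdivide $i$ times, where $L^{-i}\asymp s/r$. At most $(L^d-1)^i$ of the resulting cubes meet $\partial\Omega$. The points to be counted lie within $s+r_0$ of $\partial\Omega$, so each such cube accounts for $O(s^d)$ of them. This gives (d).

The first claim of (e) follows from (G1), and the second from (b). ∎

Let $K\subset\mathcal V$ be compact. Under $\mathbb P^v$ write $\bar S_m=S_m-S_0-mv$. The classical local limit theorem holds uniformly in $v\in K$. It gives
$$\sup_w\mathbb P^v_0(S_m=w)\le Cm^{-d/2},\qquad \mathbb P_0^v(S_m=w)\ge cm^{-d/2}\ \text{ if }|w-mv|\le4\sqrt m,\ m\ge m_0.\tag{2.1}$$
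Also $\mathbb E^ve^{\theta\cdot\bar S_m}\le e^{Cm|\theta|^2}$ for $|\theta|\le c$. Hence
$$\mathbb E^ve^{c|\bar S_m|/\sqrt m}\le C,\qquad\mathbb P^v(|\bar S_m|\geq r)\le Ce^{-c\min(r^2/m,\,r)}.\tag{2.2}$$

For every $\zeta>0$ there is $M$ such that, for all large $m$,
$$\sup_{x\in\mathbb Z^d}\mathbb P_x^v\big(S_m\in E,\ \delta(S_m)\le2\sqrt m/M\big)\le\zeta.\tag{2.3}$$
To see this, split according to whether $|\bar S_m|>R\sqrt m$. Chebyshev's inequality, (2.1) and Lemma 5(d) bound the probability by $CR^{-2}+CR^{d-\kappa}M^{-\kappa}$. Choose $R$ and then $M$.

**Lemma 6.** For every $R$ and every sufficiently large $N$ there is $\theta>0$ such that $p_N^v(x,y)\ge\theta$ for all $v\in K$ and all $x,y\in E$ with $|x-y|\le R$.

*Proof.* Fix two loops of the free walk with coprime lengths. By Lemma 5(b), within bounded distance of $x$ there is a point $x^*$ such that both loops, based at $x^*$, stay in $E$. Use (C) to go from $x$ to $x^*$ and from $x^*$ to $y$, and insert loops to make the total time exactly $N$. By (1.1), tilting changes the probability by a bounded factor. ∎

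## 3. A polynomial lower bound

The next lemma bounds the cost of following a corridor of width of order $\sqrt{\ell(s)}$.

**Lemma 7.** Given $K$ and $M\ge1$, there are $\ell_0$ and $C$ with the following property. Let $v\in K$, let $s_0<s_1$ be integers, and let $\ell:[s_0,s_1]\to[\ell_0,s_1-s_0]$ be 1-Lipschitz. Let $f:[s_0,s_1]\to\Omega$ be Lipschitz, with
$$\delta(f(s))\ge\sqrt{\ell(s)}/M,\qquad|f'(s)-v|\le M/\sqrt{\ell(s)}\quad\text{a.e.}$$
If $x,y\in\mathbb Z^d$ lie within $\sqrt d$ of $f(s_0)$ and $f(s_1)$ respectively, then $x,y\in E$ and
$$p^v_{s_1-s_0}(x,y)\ge(s_1-s_0)^{-d/2}\exp\Big(-C\int_{s_0}^{s_1}\frac{ds}{\ell(s)}\Big).$$

*Proof.* We first show that there is $B$ such that, for large $m$ and $|w-mv|\le4\sqrt m$,
$$\mathbb P_0^v\Big(S_m=w,\ \max_{k\le m}|\bar S_k|\le B\sqrt m\Big)\ge cm^{-d/2}.\tag{3.1}$$
If $S_m=w$ and the maximum exceeds $B\sqrt m$, then
$$\max_{k\le m/2}|\bar S_k|>B\sqrt m\qquad\text{or}\qquad\max_{m/2\le k\le m}|\bar S_m-\bar S_k|>(B-4)\sqrt m.$$
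Each of these events depends on at most $m/2$ steps, and has probability at most $C(B-4)^{-2}$ by Kolmogorov's inequality. Given those steps, $S_m=w$ has probability at most $Cm^{-d/2}$. So (3.1) follows from (2.1) for large $B$.

Fix $\eta\in(0,1/10)$ with
$$M\sqrt{6\eta}\le1,\qquad (B+2)\sqrt{3\eta}\le1/(4M),$$
and then take $\ell_0$ large. Choose integers $s_0=t_0<\dots<t_N=s_1$ such that
$$m_i:=t_{i+1}-t_i\in[\eta\ell_i,3\eta\ell_i],\qquad\text{where }\ell_i=\ell(t_i).$$
To do so, take steps $\lceil\eta\ell_i\rceil$ until the remaining length is at most $3\eta\ell_i$, and then take one last step. On $[t_i,t_{i+1}]$ we have $\ell_i/2\le\ell\le2\ell_i$. Hence $N\le(2/\eta)\int ds/\ell$.

Let $U_i$ be the set of lattice points within $\sqrt{\eta\ell_i}$ of $f(t_i)$. Then $x\in U_0$, $y\in U_N$ and $|U_{i+1}|\ge cm_i^{d/2}$. For $0\le k\le m_i$,
$$|f(t_i+k)-f(t_i)-kv|\le Mm_i\sqrt{2/\ell_i}\le\sqrt{m_i}.$$
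So $|y'-x'-m_iv|\le4\sqrt{m_i}$ for all $x'\in U_i$ and $y'\in U_{i+1}$.

A path from $x'$ to $y'$ of the kind counted in (3.1) stays within $(B+2)\sqrt{m_i}\le\sqrt{\ell_i}/(4M)$ of $f$. Since $\delta(f)\ge\sqrt{\ell_i/2}/M$ on this interval, the path stays in $\{\delta>r_0\}$, and hence in $E$. Thus $p^v_{m_i}(x',y')\ge cm_i^{-d/2}$. Summing over $U_1,\dots,U_{N-1}$ gives $p^v_{s_1-s_0}(x,y)\ge c^Nm_{N-1}^{-d/2}$, which proves the lemma. ∎

**Proposition 8.** Fix $x\in E$ and a compact $K\subset\mathcal V$. For all large $n$, all $v\in K$ and all $z\in E$ with $z/n\in K$,
$$p_n^v(x,z)\ge n^{-C}\exp\big(-C|z-nv|^2/n\big).$$

*Proof.* Suppose first that $v=z/n$. Choose $z'\in\overline\Omega$ within $r_0$ of $z$, and let $\gamma$ be the curve of Lemma 5(b) starting at $z'$. Take $\ell_0$ from Lemma 7 with $M=\max(A,2)$, and fix an integer $L\ge2\ell_0$. Put $m=n-2N+2L$, where the constant $N$ is chosen below. For $L\le s\le m-L$ define
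$$\ell(s)=\frac{s(m-s)}m,\qquad\sigma(s)=\frac ms\sqrt{\ell(s)},\qquad f(s)=\frac sm\,\gamma(\sigma(s)).$$
The function $\ell$ is 1-Lipschitz, and $\ell_0\le\ell\le m/4\le m-2L$ for large $n$. Lemma 5(a) and (b) give
$$\delta(f(s))\ge\sqrt{\ell(s)}/A,\qquad|f(s)-sz'/m|\le\sqrt{\ell(s)}.\tag{3.2}$$
Since $\sigma^2=m^2/s-m$, we have $(s/m)|\sigma'|=1/(2\sqrt\ell)$. Also $\sigma/m=\sqrt\ell/s\le1/\sqrt\ell$. Hence, for large $n$,
$$|f'-v|\le\Big|\frac{z'}m-\frac zn\Big|+\frac\sigma m+\frac sm|\sigma'|\le O(1/n)+\frac3{2\sqrt\ell}\le\frac2{\sqrt\ell}.$$
Let $x'$ and $y'$ be lattice points nearest to $f(L)$ and $f(m-L)$. Since $\int ds/\ell\le2\log m$, Lemma 7 gives $p^v_{m-2L}(x',y')\ge n^{-C}$.

By (3.2), for large $n$ both $|x-x'|$ and $|y'-z|$ are bounded by a constant $R$ that does not depend on $N$. Choose $N$ by Lemma 6 for this $R$. Then
$$p_n^v(x,z)\ge p_N^v(x,x')\,p^v_{m-2L}(x',y')\,p_N^v(y',z)\ge\theta^2n^{-C}.$$

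For general $v$, put $w=z/n$. By (1.1),
$$\log\frac{p_n^v(x,z)}{p_n^w(x,z)}=-n\big[\Lambda(a_v)-\Lambda(a_w)-(a_v-a_w)\cdot w\big]+O(1).$$
By convexity, the bracket is at most $(a_v-a_w)\cdot(v-w)\le C|v-w|^2$. ∎

## 4. Uniqueness of central measures

Let $\mathbb B_n^{x,z}$ be the law of $(S_0,\dots,S_n)$ under $\mathbb P_x(\,\cdot\mid S_n=z,\ \tau>n)$. Tilting does not change it.

A probability measure $Q$ on infinite paths in $E$ starting at $x$ is *central* if, for every $n$, the conditional law of $(S_0,\dots,S_n)$ given $S_n=z$ is $\mathbb B_n^{x,z}$. For any $v\in\mathcal V$, this means
$$Q(H)=\mathbb E_x^v[u_n(S_n);\,H,\ \tau>n]\quad(H\in\mathcal F_n),\qquad u_n(z)=\frac{Q(S_n=z)}{p_n^v(x,z)},\tag{4.1}$$
with $0/0=0$. In particular $Q$ is Markov, possibly time-inhomogeneous.

We will use the following observation.

> **(U)** If $Q_1$ and $Q_2$ are central and $Q=(Q_1+Q_2)/2$ has trivial tail $\sigma$-field, then $Q_1=Q_2$.

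Indeed, the density of $Q_1$ with respect to $Q$ on $\mathcal F_n$ is a bounded martingale and a function of $S_n$. Its limit is tail measurable, hence equal to $1$.

Call a sequence of events $(B_j)$ *$\varepsilon$-rare* if
$$\limsup_{J\to\infty}\frac1J\sum_{j=1}^JQ(B_j)\le\varepsilon .$$

**Proposition 9.** Let $Q$ be central and let $v\in\mathcal V$. Suppose that for every $\varepsilon>0$ the following hold.

- **(R1)** For some $M$, the events $\{|S_{2^j}-2^jv|>M2^{j/2}\}$ are $\varepsilon$-rare.
- **(R2)** For some $\zeta>0$, every sequence $B_j\in\mathcal F_{2^j}$ with $\mathbb P_x^v(B_j\mid\mathcal F_{2^{j-1}})\le\zeta$ for all large $j$ is $\varepsilon$-rare.

Then $Q$ has trivial tail.

*Proof.* Suppose that a tail event $T$ has probability $b\in(0,1)$. Fix $\varepsilon<\min(b,1-b)/4$, and take $\zeta$ from (R2). Write $t=2^j$.

*Step 1: good scales.* By (R1), (R2) and (2.3), there is $M\ge1$ for which both of the sequences
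$$\{|S_t-tv|>M\sqrt t\},\qquad\{S_t\in E,\ \delta(S_t)<\sqrt t/M\}$$
are $\varepsilon$-rare. Let $\eta\le1/(8M^2)$ be a negative power of $2$, and put $s=(1-\eta)t$. This is an integer for large $j$, and $s\ge t/2$. The event
$$\{|S_t-S_s-(t-s)v|>\sqrt t/(8M)\}$$
is $\mathbb P^v_x$-independent of $\mathcal F_{t/2}$, and has probability at most $CM^2\eta$. Fix $\eta$ so small that this third sequence is also $\varepsilon$-rare.

Outside the three events,
$$\Big|\frac tsS_s-S_t\Big|=\Big|\Big(\frac ts-1\Big)(S_t-tv)-\frac ts\big(S_t-S_s-(t-s)v\big)\Big|\le\frac{\sqrt t}{2M}.$$
Define
$$D_t=\{w\in\mathbb R^d:|w-tv|\le2M\sqrt t,\ \delta(w)\ge\sqrt t/(2M)\},$$
$$X_j=\{z\in E:(t/s)z\in D_t\},\qquad Y_j=E\cap D_t.$$
We have shown that
$$Q(S_s\in X_j,\ S_t\in Y_j)\ge1-4\varepsilon\quad\text{for infinitely many }j.\tag{4.2}$$

*Step 2: mixing at a good scale.* We claim that, for large $j$ and with constants independent of $j$,
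$$ct^{-d/2}\le p^v_{t-s}(z,y)\le Ct^{-d/2}\qquad(z\in X_j,\ y\in Y_j).\tag{4.3}$$
The upper bound is (2.1). For the lower bound, join $(t/s)z$ to $y$ by a curve as in (G2). Its length is at most $4AM\sqrt t$. Parametrize it at constant speed as $g:[s,t]\to\Omega$, and put $f(r)=(r/t)g(r)$.

Then $f(s)=z$ and $f(t)=y$. Lemma 5(a) and (c) give $\delta(f)\ge\sqrt t/(8AM)$. Moreover,
$$|f'(r)-v|\le|g(r)-tv|/t+|g'(r)|\le C/\sqrt t.$$
Lemma 7 with $\ell\equiv\eta t$ gives the lower bound.

*Step 3: exchanging endpoints.* By (4.1),
$$\pi(z,y):=Q(S_s=z,\ S_t=y)=p_s^v(x,z)\,p_{t-s}^v(z,y)\,u_t(y).$$
So (4.3) implies
$$\pi(z,y)\,\pi(z',y')\le C\,\pi(z,y')\,\pi(z',y)\qquad(z,z'\in X_j,\ y,y'\in Y_j).\tag{4.4}$$
By the Markov property, $Q(T\mid\mathcal F_n)=F_n(S_n)$ for some functions $F_n$, and $F_n(S_n)\to\mathbf 1_T$ almost surely. Put
$$X^+=X_j\cap\{F_s>1/2\},\qquad Y^+=Y_j\cap\{F_t>1/2\},$$
and let $X^-=X_j\setminus X^+$ and $Y^-=Y_j\setminus Y^+$. Summing (4.4) gives
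$$\pi(X^+\times Y^+)\,\pi(X^-\times Y^-)\le C\,\pi(X^+\times Y^-)\,\pi(X^-\times Y^+).$$
The right side tends to $0$ as $j\to\infty$. Along the scales in (4.2), the left side has lower limit at least $(b-4\varepsilon)(1-b-4\varepsilon)>0$. This is a contradiction. ∎

Call a central measure $Q$ *$v$-directed* if, for some $C$,
$$Q\big(|S_t-tv|\le C\sqrt{t\log t}\big)\to1\qquad\text{as }t=2^J\to\infty.\tag{4.5}$$

**Proposition 10.** Let $v\in\mathcal V$. Every $v$-directed central measure has trivial tail. For each starting point there is at most one such measure.

*Proof.* On the event in (4.5), Proposition 8 gives $u_t(S_t)\le1/p_t^v(x,S_t)\le t^\beta$ for a constant $\beta$. Hence, uniformly in $H\in\mathcal F_{2^J}$,
$$Q(H)\le2^{\beta J}\,\mathbb P_x^v(H)+o(1).\tag{4.6}$$
Given events $B_j\in\mathcal F_{2^j}$, let $N_J=\sum_{j=1}^J\mathbf 1_{B_j}$. By (4.6), the sequence is $\varepsilon$-rare provided that
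$$2^{\beta J}\,\mathbb P_x^v(N_J\ge\varepsilon J)\to0.\tag{4.7}$$

For (R2), suppose that the conditional bound holds for $j>j_0$. A union bound over subsets of $\{1,\dots,J\}$ gives $\mathbb P_x^v(N_J\ge\varepsilon J)\le2^J\zeta^{\varepsilon J-j_0}$. So (4.7) holds if $2^{\beta+1}\zeta^\varepsilon<1$.

For (R1), put $W_j=2^{-j/2}|S_{2^j}-2^jv|$, $Z_0=W_0$ and
$$Z_j=2^{-j/2}|S_{2^j}-S_{2^{j-1}}-2^{j-1}v|\qquad(j\ge1).$$
Then $W_j\le W_{j-1}/\sqrt2+Z_j$, so $\sum_{j\le J}W_j\le4\sum_{j\le J}Z_j$. Under $\mathbb P_x^v$ the $Z_j$ are independent, and $\mathbb E_x^ve^{cZ_j}\le C$ by (2.2). For $B_j=\{W_j>M\}$ we obtain
$$\mathbb P_x^v(N_J\ge\varepsilon J)\le C^{J+1}e^{-c\varepsilon MJ/4}.$$
So (4.7) holds for large $M$.

Proposition 9 now gives tail triviality. The average of two $v$-directed central measures is central and $v$-directed, so (U) gives uniqueness. ∎

## 5. Convergence of bridges

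**Proposition 11.** Let $x\in E$ and $v\in\mathcal V\cap\Gamma$. As $(n,y)\to v$, the bridges $\mathbb B_n^{x,y}$ converge in finite-dimensional distributions to a $v$-directed central probability measure $Q_x^v$.

*Proof.* Let $K\subset\mathcal V$ be a closed ball with centre $v$ and radius $2\rho$. By Proposition 8, the bridges are eventually well defined.

Put $e_k=b\sqrt{(\log k)/k}$. Let $m/2\le k\le m$, and let $z\in E$ satisfy $w:=z/m\in K$. If $b$ is large, then Proposition 8 and (2.2) give, for all large $k$,
$$\mathbb B_m^{x,z}\big(|S_k/k-w|>e_k\big)\le\frac{\mathbb P_x^w(|S_k-kw|>ke_k)}{p_m^w(x,z)}\le Cm^Ck^{-cb^2}\le\frac1k.\tag{5.1}$$
Take $j$ so large that (5.1) holds for $k\ge2^j$ and $\sum_{i\ge j}e_{2^i}\le\rho$. Suppose that $|y/n-v|\le\rho$ and $2^J\le n<2^{J+1}$, where $J\ge j$.

Expose the bridge backwards, at the times $n,2^J,2^{J-1},\dots,2^j$. Given $S_m=z$ and the later positions, the earlier path has law $\mathbb B_m^{x,z}$. Until the first deviation of the kind in (5.1), the exposed velocities $S_m/m$ remain in $K$. A union bound over the time of the first deviation gives
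$$\mathbb B_n^{x,y}\Big(\Big|\frac{S_{2^j}}{2^j}-\frac yn\Big|>\sum_{i\ge j}e_{2^i}\Big)\le\sum_{i\ge j}2^{-i}=2^{1-j}.\tag{5.2}$$

Thus, with probability at least $1-2^{1-j}$, the position $S_{2^j}$ lies in a finite set that does not depend on $(n,y)$. Given $S_{2^j}$, the law of the earlier path does not depend on $(n,y)$ either. Hence the finite-dimensional distributions are tight, and every limit point is a central probability measure.

Since $\sum_{i\ge j}e_{2^i}\le Ce_{2^j}$, (5.2) shows that every limit point is $v$-directed. By Proposition 10 there is only one limit point. ∎

## 6. Proofs of Theorem 2, Corollary 3 and Theorem 1

We need one more bound. If $|y-nv|\ge\rho n$, then $|y-nv|\ge c(n+|y|)$. So (2.2) gives
$$p_n^v(x,y)\le Ce^{-c(n+|y|)}\qquad\text{whenever }|y-nv|\ge\rho n,\tag{6.1}$$
with constants depending on $x$, $v$ and $\rho$.

### Proof of Theorem 2

We have
$$\mathbb B_n^{x,y}(S_k=x')=p_k^v(x,x')\,\frac{p^v_{n-k}(x',y)}{p_n^v(x,y)}.$$
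So whenever $p_k(x,x')>0$, Proposition 11 shows that the finite limit
$$R_k(x,x')=\lim_{(n,y)\to v}\frac{p^v_{n-k}(x',y)}{p_n^v(x,y)}\tag{6.2}$$
exists. Since the limit is the same along every sequence, the ratio is within any given $\varepsilon$ of it as soon as $n$ is large and $y/n$ is close to $v$.

We claim that $R_k(x,x)=1$. Take $y_n\in E$ with $|y_n-nv|\le C$, and let $L=\lfloor\sqrt n\rfloor$. Telescoping gives
$$\frac{p^v_{n-Lk}(x,y_n)}{p_n^v(x,y_n)}=\big(R_k(x,x)+o(1)\big)^L.$$
By Proposition 8, the left side lies between $n^{-C}$ and $n^C$. Taking $L$-th roots proves the claim.

By Lemma 6 the claim applies to all large $k$. Using two consecutive values of $k$, we get $p^v_{n-1}(x,y)/p_n^v(x,y)\to1$. Together with (6.2) and irreducibility, this shows that
$$g(x)=\lim_{(n,y)\to v}\frac{p^v_{n-k}(x,y)}{p_n^v(o,y)}$$
exists, is finite, and does not depend on $k\in\mathbb Z$. Exchanging $x$ and $o$ shows that $g(x)>0$. Since $Q_x^v$ is a probability measure,
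$$\sum_{x'}p_1^v(x,x')\,\frac{g(x')}{g(x)}=\sum_{x'}Q^v_x(S_1=x')=1.$$
By (1.1), the function $h_v(x)=e^{a_v\cdot(x-o)}g(x)$ is $\lambda_v$-harmonic and satisfies (1.2), and $Q_x^v$ is the corresponding Doob transform.

*Minimality.* Let $0\le h\le h_v$ be $\lambda_v$-harmonic. Then $(h/h_v)(S_n)$ is a bounded $Q_o^v$-martingale. Its limit is tail measurable, hence constant by Proposition 10. By irreducibility, $h/h_v$ is constant.

*Injectivity.* The function $h_v$ determines $Q_o^v$, which determines $v$ through (4.5).

*Continuity.* Given $x$ and $\varepsilon$, there is $\rho>0$ such that $|p_n(x,y)/p_n(o,y)-h_v(x)|\le\varepsilon$ for large $n$ and $|y/n-v|<\rho$. Letting $(n,y)\to v'$, where $v'\in\mathcal V\cap\Gamma$ and $|v'-v|<\rho$, gives $|h_{v'}(x)-h_v(x)|\le\varepsilon$.

*Formula (1.3).* By Proposition 8, $\mathbb P^v_x(\tau>n)=\sum_yp_n^v(x,y)\ge n^{-C}$. By (6.1), the terms with $|y/n-v|\ge\rho$ are negligible. On the remaining terms, $p_n^v(x,y)/p_n^v(o,y)$ is uniformly close to $g(x)$ if $\rho$ is small and $n$ is large. ∎

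### Proof of Corollary 3

Irreducibility of the free walk makes $\Lambda$ strictly convex and coercive, so the minimizer $a$ exists and is unique. The first-order conditions on the cone $\Gamma^*$ give $v\in\Gamma^{**}=\Gamma$ and $a\cdot v=0$. By (1.1),
$$\mathbb P_x(\tau>n)=\varphi(a)^n\sum_{y\in E}e^{-a\cdot(y-x)}p_n^v(x,y).$$
A term with $|y-nv|\le C$ contributes at least $n^{-C}$ to the sum.

By Lemma 5(e), $a\cdot y\ge-o(|y|)$ as $|y|\to\infty$ in $E$. So by (6.1), the terms with $|y/n-v|\ge\rho$ contribute $O(e^{-cn})$. The same holds with $p^v_{n-k}$ in place of $p^v_n$. Apply (1.2) to the remaining terms and let $\rho\to0$. The last assertion of the corollary follows from the Markov property. ∎

### Proof of Theorem 1

Replacing $\mu$ by the lazy law $(\mu+\mathbf 1_{\{0\}})/2$ doubles $G$. It preserves $D$, condition (C) and the harmonic functions. So we may assume that $\mu$ is aperiodic.

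Suppose that the mean is non-zero. Then $a\mapsto\nabla\varphi(a)/|\nabla\varphi(a)|$ is a homeomorphism from $\partial D$ onto $\mathbb S^{d-1}$ (see [NS]). Let $a(q)$ be its inverse. For $q\in\Gamma\cap\mathbb S^{d-1}$, the vector $v=\nabla\varphi(a(q))$ is a positive multiple of $q$. Thus $v\in\mathcal V\cap\Gamma$ and $\lambda_v=1$. Put $k_q=h_v$. By Theorem 2, $k_q$ is a minimal harmonic function, and $q\mapsto k_q$ is continuous and injective.

Let $|y|\to\infty$ with $y/|y|\to q$. By (1.1),
$$G(x,y)=e^{-a_v\cdot(y-x)}\sum_np_n^v(x,y).$$
By Proposition 8, the term $n=\lfloor|y|/|v|\rfloor$ of the sum is at least $e^{-o(|y|)}$. By (6.1), the terms with $|y-nv|\ge\rho n$ add up to $O(e^{-c|y|})$. Hence, for every $x\in E$ and $\rho>0$,
$$G(x,y)=(1+o(1))\sum_{n:\,|y-nv|<\rho n}p_n(x,y).\tag{6.3}$$
All indices in this sum exceed $|y|/(|v|+\rho)$, so they tend to infinity. Apply (1.2) term by term and let $\rho\to0$. This gives $G(x,y)/G(o,y)\to k_q(x)$.

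By Lemma 5(e), the limit directions of $E$ are exactly the points of $\Gamma\cap\mathbb S^{d-1}$. Since the $k_q$ are distinct, the Martin kernel converges along a sequence tending to infinity if and only if its directions converge. This proves assertions 1 and 2. Assertion 3 is then the Poisson–Martin representation theorem [W, §24].

In the centered case, $G$ is finite because the walk is irreducible on $E$ and can be killed. Take $v=0$. The term $n=|y|^2$ is at least $|y|^{-C}$ by Proposition 8, so (6.3) holds again. Hence $G(x,y)/G(o,y)\to h_0(x)$ as $|y|\to\infty$. ∎

## 7. Proof of Theorem 4

Passing to the lazy walk changes neither $\xi$ nor the harmonic functions, so assume that $\mu$ is aperiodic. For a single centered law, the estimates (2.1) and (2.3), Lemmas 6 and 7, and Proposition 9 use only finite variance. We apply them with $v=0$ and $\mathbb P^0=\mathbb P$.

Note that $E+E\subset E$ and $E-E=\mathbb Z^d$. Let $h$ be a non-zero, hence positive, harmonic function.

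**Step 1: $h(x+w)\ge h(x)$ for $x,w\in E$.** Monotonicity of this kind is also central in [I3]. We prove it by a Choquet–Deny argument. By the Poisson–Martin representation, we may assume that $h$ is minimal.

The function $h(\cdot+w)$ is superharmonic on $E$. By (C), the ratio $\psi_w=h(\cdot+w)/h$ is bounded away from $0$ and $\infty$. Under the $h$-transform, $\psi_w(S_n)$ is therefore a bounded supermartingale. Its limit is shift invariant, so by minimality it is a constant $\chi(w)>0$, independent of the starting point. The supermartingale property gives $\psi_w\ge\chi(w)$.

By Lemma 6, the $h$-transform moves from $x$ to $x+w$ in a fixed number of steps with probability bounded below, uniformly in $x$. Hence $\psi_{w'}(S_n+w)\to\chi(w')$ in probability. Since $\psi_{w+w'}(x)=\psi_w(x)\psi_{w'}(x+w)$, we get $\chi(w+w')=\chi(w)\chi(w')$. Thus $\chi(w)=e^{a\cdot w}$ for some $a\in\mathbb R^d$.

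For a finite set $F\subset\mathbb Z^d$, choose $w\in E$ with $w+F\subset E$. Harmonicity gives $\psi_w\ge\sum_{z\in F}\mu(z)\psi_{w+z}$. Passing to the limit along the path gives $\sum_{z\in F}\mu(z)e^{a\cdot z}\le1$. So $\varphi(a)\le1$. Since $\mu$ is centered and non-degenerate, Jensen's inequality forces $a=0$. Hence $\psi_w\ge1$.

**Step 2: $h(y)\le C(1+|y|)^\xi$.** For large even $t$, (2.3) gives
$$\mathbb P_o\big(\tau>t,\ \delta(S_t)<\sqrt t/M\big)\le\zeta\,\mathbb P_o(\tau>t/2).$$
Taking $\zeta$ small and using (1.5), we get
$$\mathbb P_o\big(\tau>t,\ \delta(S_t)\ge\sqrt t/M\big)\ge ct^{-\xi/2}.$$
Fix $w\in E$. For large $k$, take an even $t\asymp k^2$ with $\sqrt t/M>k|w|$. On the last event $S_t-kw\in E$, so $h(S_t)\ge h(kw)$ by Step 1. Since $h(o)=\mathbb E_o[h(S_t);\tau>t]$, it follows that $h(kw)\le Ck^\xi$. Finally, $kw-y\in E$ when $k\geq C(1+|y|)$, and then $h(y)\le h(kw)$.

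**Step 3: uniform integrability.** Let $X$ have law $\mu$. Put $T_R=\inf\{n:|S_n|>R\}$ and $\Phi(R)=\mathbb P_o(T_R<\tau)$. By (1.4) and (1.5), $\mathbb E_o[\tau\wedge n]\le Cn^{(\alpha-\xi)/2}$.

Let $R>3|o|$, and suppose that $T_R\le n$ and $T_R<\tau$. Then either one of the first $\tau\wedge n$ steps is longer than $R/3$, or the walk moves a distance $R/3$ within $n$ steps after $T_{R/3}$. Kolmogorov's inequality gives
$$\mathbb P_o(T_R\le n,\ T_R<\tau)\le C\frac n{R^2}\Phi(R/3)+Cn^{(\alpha-\xi)/2}\,\mathbb P(|X|>R/3).\tag{7.1}$$
Take $n=\lfloor\varepsilon R^2\rfloor$ and add $\mathbb P_o(\tau>n)$ to both sides. This gives
$$\Phi(R)\le C\varepsilon\,\Phi(R/3)+C_\varepsilon R^{-\xi}.$$
Choosing $\varepsilon$ with $C\varepsilon3^\xi\le1/2$ and iterating, we get $\Phi(R)\le CR^{-\xi}$. Substituting this into (7.1),
$$\mathbb P_o(|S_n|>R,\ \tau>n)\le CnR^{-\xi-2}+Cn^{(\alpha-\xi)/2}\,\mathbb P(|X|>R/3).$$
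Integrating in $R$, for $b\ge1$ and large $n$,
$$\mathbb E_o\big[|S_n|^\xi;\ |S_n|>b\sqrt n,\ \tau>n\big]\le Cb^{-2}+C\,\mathbb E\big[|X|^\alpha;\ |X|>\sqrt n/3\big].\tag{7.2}$$
The last term tends to $0$ by (1.4).

**Step 4: conclusion.** Let $Q$ be the $h$-transform started at $o$. It is central. Step 2 and (7.2) give
$$\limsup_{t\to\infty}Q(|S_t|>b\sqrt t)\le Cb^{-2},$$
which implies (R1). If $t=2^j$ and $B\in\mathcal F_t$ satisfies $\mathbb P_o(B\mid\mathcal F_{t/2})\le\zeta$, then
$$Q(B)\le Q(|S_t|>b\sqrt t)+C(b\sqrt t)^\xi\,\zeta\,\mathbb P_o(\tau>t/2)\le Cb^{-2}+Cb^\xi\zeta+o(1).$$
Choosing $b$ and then $\zeta$ gives (R2). By Proposition 9, $Q$ has trivial tail.

Now let $h_1$ and $h_2$ be positive harmonic functions with $h_1(o)=h_2(o)=1$, and apply this to $h=(h_1+h_2)/2$. By (U), the Doob transforms by $h_1$ and $h_2$ coincide. By irreducibility, $h_1=h_2$. ∎
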